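\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sob}{\mathsf S_d}
\newcommand{\nrm}[2]{\|#1\|_{#2}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{The Sobolev inequality on the flat torus and phase transition:\\ two optimal constants, rigidity and concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the second best constant in the sharp Sobolev inequality on the cubic flat torus, in dimension $d=3$ and in all dimensions $d\ge30$. As on the round sphere, the two constants can be given their smallest conceivable values simultaneously. This amounts to a phase transition of first order: constant functions are optimal until concentration takes over, which happens before they become linearly unstable. Dimensions $4\le d\le29$ are left open.
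\end{abstract}

\noindent{\small\emph{Keywords:} Sobolev inequality; second best constant; flat torus; optimal functions; rigidity; concentration; phase transition.\\
\emph{AMS Subject Classification:} 46E35, 58J05, 35J61, 26D10.}

\section{Introduction}

On a closed Riemannian manifold $\mathcal M$ of dimension $d\ge3$, the \emph{sharp Sobolev inequality}
\begin{equation}\tag{S}\label{S}
\nrm u{2^*}^2\le\frac1{\Sob}\,\nrm{\nabla u}2^2+B\,\nrm u2^2\quad\forall\,u\in\mathrm H^1(\mathcal M)
\end{equation}
was proved, for some finite $B$, by E.~Hebey and M.~Vaugon~\cite{HV96}. Here
\[
2^*:=\frac{2\,d}{d-2}\quad\mbox{and}\quad\Sob:=\frac14\,d\,(d-2)\,|\mathbb S^d|^{2/d}
\]
is the optimal constant of T.~Aubin and G.~Talenti~\cite{Aubin1,Talenti} in the Euclidean inequality $\nrm{\nabla f}2^2\ge\Sob\,\nrm f{2^*}^2$. Concentrating functions show that $1/\Sob$ cannot be lowered in~\eqref{S}. The smallest admissible $B$ is the \emph{second best constant} $B(\mathcal M)$, and constant functions show that
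\[
B(\mathcal M)\ge|\mathcal M|^{-2/d}\,.
\]
If equality holds, the inequality is called \emph{totally optimal}. This is the case on the round sphere~\cite{Aubin2}. Computing $B(\mathcal M)$, and finding the manifolds on which the inequality is totally optimal, are problems of the \emph{AB program}~\cite{Hebey,DH}. We are not aware of any earlier totally optimal example other than the round sphere, nor of any flat torus for which $B(\mathcal M)$ has been computed.

We consider the cubic torus $\T^d:=\R^d/\mathbb Z^d$, which has unit volume. Let
\[
\gamma_d:=\frac{(2^*-2)\,\Sob}{4\,\pi^2}=\frac{d\,|\mathbb S^d|^{2/d}}{4\,\pi^2}\quad\mbox{and}\quad\gamma_\infty:=\lim_{d\to+\infty}\gamma_d=\frac e{2\,\pi}=0.43262\ldots
\]
A classical partition of unity gives $1\le B(\T^d)\le d/((d-2)\,\gamma_d)$, and this upper bound tends to $2\,\pi/e\approx2.31$ as $d\to+\infty$. Our main result is that the lower bound is the exact value.

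\begin{theorem}\label{Thm1}
Let $d=3$ or $d\ge30$. Then $B(\T^d)=1$, that is,
\begin{equation}\label{Main}
\nrm u{2^*}^2\le\frac1{\Sob}\,\nrm{\nabla u}2^2+\nrm u2^2\quad\forall\,u\in\mathrm H^1(\T^d)\,.
\end{equation}
Equality holds if and only if $u$ is constant.
\end{theorem}

\noindent In particular, the totally optimal inequality does not characterize the round sphere, and it does not require any positive curvature.

This result is best understood as a \emph{phase transition}. For $q\in(2,2^*]$ and $\lambda>0$, let
\[
\mu(q,\lambda):=\inf_{u\in\mathrm H^1(\T^d)\setminus\{0\}}\mathcal Q_{q,\lambda}[u]\quad\mbox{with}\quad\mathcal Q_{q,\lambda}[u]:=\frac{\nrm{\nabla u}2^2+\lambda\,\nrm u2^2}{\nrm uq^2}\,.
\]
Constant functions give $\mu(q,\lambda)\le\lambda$. They stop being optimal at
\[
\lambda_{\mathrm T}(q):=\inf\big\{\lambda>0\,:\,\mu(q,\lambda)<\lambda\big\}\,,
\]
and they become linearly unstable at $\lambda=4\,\pi^2/(q-2)$. The transition is of \emph{first order} if $\lambda\mapsto\mu(q,\lambda)$ has a corner at $\lambda_{\mathrm T}(q)$.

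\begin{theorem}\label{Thm2}
Let $d=3$ or $d\ge30$. Then
\[
\mu(2^*,\lambda)=\min\{\lambda,\Sob\}\quad\forall\,\lambda>0\,,\quad\mbox{so that}\quad\lambda_{\mathrm T}(2^*)=\gamma_d\,\frac{4\,\pi^2}{2^*-2}<\frac{4\,\pi^2}{2^*-2}\,.
\]
The only optimal functions are the constants if $\lambda\le\Sob$, and there is no optimal function if $\lambda>\Sob$. For $q<2^*$, we have $\lambda_{\mathrm T}(q)\ge\Sob$ and $\lim_{q\to2^*}\lambda_{\mathrm T}(q)=\Sob$. If $q<2^*$ is close enough to $2^*$, the transition is of first order, and constant and non-constant optimal functions coexist at $\lambda=\lambda_{\mathrm T}(q)$.
\end{theorem}

\noindent By reflection, we also determine the least energy solutions of the critical Neumann problem in a cube.

\begin{corollary}\label{Cor}
Let $d=3$ or $d\ge30$. The infimum of $\mathcal Q_{2^*,\lambda}$ on $\mathrm H^1((0,1)^d)\setminus\{0\}$ is $\min\{\lambda,\Sob/4\}$. It is achieved only by the constants if $\lambda\le\Sob/4$, and it is not achieved if $\lambda>\Sob/4$.
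\end{corollary}

The guiding idea comes from the work of E.~Bou Dagher and J.~Dolbeault~\cite{BD} on interpolation inequalities on the sphere with an exponent $\theta$. At the scale invariant value of $\theta$, they locate a first order transition by comparing the constant functions with the Euclidean limit. For $\theta$ above a larger value $\theta^\#$, they show that symmetry is protected by an improved inequality. The critical Sobolev inequality is a scale invariant case, so that the same comparison gives $\lambda_{\mathrm T}(2^*)\le\Sob$.

Our task is to prove that no non-constant function does better than these two competitors. We attach to an optimal function a number $r>0$ which measures its distance to the constants. The inequality with $\theta=\theta^\#$ on the circle, tensorized $d$ times, rules out $r\le3.9$. If $r>3.9$, the second variation forces the function to concentrate so much that the Euclidean inequality applies, after a suitable localization. The two regimes can be matched because the second variation also controls all the relevant moments, with errors of order $1/d$.

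Let us indicate the closest earlier results. Upper and lower bounds on $B(\mathcal M)$ for projective spaces and for $\mathbb S^1\times\mathbb S^{d-1}$ were obtained in~\cite{HV92}; see~\cite{Hebey,DH} for an overview. By a theorem of Z.~Djadli and O.~Druet~\cite{DD}, Inequality~\eqref{S} with $B=B(\mathcal M)$ has extremal functions on any flat manifold of dimension $d\ge4$, but that theorem does not identify them. The rigidity results of~\cite{BVV,DEL} give no information at the critical exponent if the Ricci curvature vanishes. The inequality on the circle that we use goes back to~\cite{DEKL,DE}. We also borrow the doubling argument for moments of S.~Aida and D.~Stroock~\cite{AS}, and the IMS localization formula~\cite{Simon}. The case $d=3$ is of a different nature: we deduce it by symmetrization from an isoperimetric theorem of E.~Milman~\cite{Milman}. The isoperimetric problem on $\T^3$ has recently been solved in full~\cite{OAI} (also see~\cite{DLL}), but we do not need this.

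The paper is organized as follows. Section~\ref{Sec:Prelim} collects the tools and shows that Theorem~\ref{Thm1} implies the other statements. The case $d\ge30$ is proved in Section~\ref{Sec:Moments} and the case $d=3$ in Section~\ref{Sec:3}. Section~\ref{Sec:Num} lists some numerical values and the cases that remain open.

\section{Preliminary results}\label{Sec:Prelim}

From now on, we write $p:=2^*$, and integrals are taken over $\T^d$ unless otherwise specified.

\subsection{Some elementary estimates}

\begin{lemma}\label{Lem:gamma}
Let $d\ge30$ and $a_d:=d\,\gamma_d/(d+2)$. Then
\[
\frac{0.693}d\le\log\frac{\gamma_d}{\gamma_\infty}\le\frac{0.7}d\quad\mbox{and}\quad0.4\le a_d\le\gamma_\infty\,e^{-1.2/d}\,.
\]
\end{lemma}
\begin{proof}
Stirling's formula reads $\Gamma(x+\frac12)=\sqrt{2\,\pi}\,x^x\,e^{-x-\eta}$ with $0<\eta<1/(24\,x)$. With $x=d/2$, it gives $|\mathbb S^d|=\sqrt2\,(2\,\pi\,e/d)^{d/2}\,e^\eta$. Hence
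\[
d\,\log(\gamma_d/\gamma_\infty)=\log2+2\,\eta\quad\mbox{with}\quad0<2\,\eta<1/180\,.
\]
The bounds on $a_d$ follow from $d/(d+2)\ge15/16$ and $\log(1+2/d)\ge2/(d+1)\ge1.9/d$.
\end{proof}

\subsection{Localization and the Euclidean inequality}

\begin{lemma}\label{Lem:IMS}
Let $d\ge3$ and let $\vartheta$ be a smooth function on $\R$ such that $\vartheta(0)=0$, $\vartheta(\frac12)=\frac\pi2$ and $\vartheta(x+1)=\vartheta(x)+\pi$. Then
\[
\Sob\,\nrm up^2\le\nrm{\nabla u}2^2+\sum_{i=1}^d\int\vartheta'(x_i)^2\,u^2\,dx\quad\forall\,u\in\mathrm H^1(\T^d)\,.
\]
\end{lemma}
\begin{proof}
The functions $\chi_1=|\cos\vartheta|$ and $\chi_2=|\sin\vartheta|$ are Lipschitz and $1$-periodic. They vanish respectively at $1/2$ and at $0$. For $\alpha\in\{1,2\}^d$, let $\chi_\alpha(x):=\prod_i\chi_{\alpha_i}(x_i)$, so that
\[
\sum_\alpha\chi_\alpha^2=1\quad\mbox{and}\quad\sum_\alpha|\nabla\chi_\alpha|^2=\sum_i\vartheta'(x_i)^2\,.
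\]
Each $\chi_\alpha\,u$ vanishes on the boundary of a unit cube, so that the Euclidean inequality applies to it. By the triangle inequality in $\mathrm L^{p/2}$,
\[
\Sob\,\nrm up^2\le\Sob\sum_\alpha\nrm{\chi_\alpha\,u}p^2\le\sum_\alpha\nrm{\nabla(\chi_\alpha\,u)}2^2=\nrm{\nabla u}2^2+\sum_\alpha\int|\nabla\chi_\alpha|^2\,u^2\,dx\,.\qedhere
\]
\end{proof}
\noindent The choice $\vartheta(x)=\pi\,x$ gives the upper bound $B(\T^d)\le\pi^2\,d/\Sob=d/((d-2)\,\gamma_d)$ of the introduction.

\subsection{Existence of an optimal function and second variation}

We recall three standard facts~\cite{Aubin2,Trudinger,Hebey}. First, $\mu(p,\lambda)\le\Sob$ for any $\lambda>0$. Second, the infimum is achieved if $\mu(p,\lambda)<\Sob$. Third, optimal functions are smooth and, up to a change of sign, positive.

At $\lambda=\Sob$ an optimal function therefore always exists: either $\mu(p,\Sob)<\Sob$, or the constants are optimal. \emph{Theorem~\ref{Thm1} is thus equivalent to the statement that every positive optimal function for $\mu(p,\Sob)$ is constant.}

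\begin{lemma}\label{Lem:EL}
Let $d\ge3$ and let $u>0$ be optimal for $\mu(p,\Sob)$. After multiplication by a constant, we have
\begin{equation}\label{EL}
-\,\Delta u=\Sob\,\big(u^{p-1}-u\big)\quad\mbox{and}\quad\int u^p\,dx\le1\,.
\end{equation}
Moreover, for any smooth function $\eta$ such that $\int u^p\,\eta\,dx=0$,
\begin{equation}\label{Second}
4\,\pi^2\,\gamma_d\int u^p\,\eta^2\,dx\le\int u^2\,|\nabla\eta|^2\,dx\,.
\end{equation}
\end{lemma}
\begin{proof}
The Euler--Lagrange equation is $-\,\Delta u+\Sob\,u=\mu(p,\Sob)\,\nrm up^{2-p}\,u^{p-1}$. We choose the normalization $\nrm up^{p-2}=\mu(p,\Sob)/\Sob\le1$, which gives~\eqref{EL}. The second variation in the direction $u\,\eta$ is non-negative, that is,
\[
\int\big(|\nabla(u\,\eta)|^2+\Sob\,u^2\,\eta^2\big)\,dx\ge(p-1)\,\Sob\int u^p\,\eta^2\,dx\,.
\]
By~\eqref{EL}, the left-hand side is equal to $\int\big(u^2\,|\nabla\eta|^2+\Sob\,u^p\,\eta^2\big)\,dx$. We conclude with $(p-2)\,\Sob=4\,\pi^2\,\gamma_d$.
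\end{proof}

\subsection{An improved inequality and its tensorization}

On the circle, the inequality of~\cite{DE} and~\cite[Theorem~1]{BD} with exponent $q>2$ and $\theta=\theta^\#=3\,(q-2)/(4\,q-7)$ has a limit as $q\to2$. This limit is the case $d=1$ of the next lemma. We include its short proof by the \emph{carr\'e du champ} method.

\begin{lemma}\label{Lem:LSI}
Let $d\ge1$. For any smooth positive function $F$ on $\T^d$ such that $\nrm F2=1$,
\[
\int F^2\,\log F^2\,dx\le6\,d\,\log\Big(1+\frac{\nrm{\nabla F}2^2}{12\,\pi^2\,d}\Big)\,.
\]
\end{lemma}
\begin{proof}
Let $d=1$ and let $f=F^2$ evolve by $\partial_tf=f''$. The entropy $H=\int f\log f\,dx$ and the Fisher information $J=4\int F'^2\,dx$ tend to $0$ as $t\to+\infty$, and $dH/dt=-\,J$. Using $\int F''\,F'^2\,F^{-1}\,dx=\frac13\int F'^4\,F^{-2}\,dx$, we have
\[
-\,\frac12\,\frac{dJ}{dt}=\int f\,\big((\log f)''\big)^2\,dx=4\int F''^2\,dx+\frac43\int\frac{F'^4}{F^2}\,dx\ge4\,\pi^2\,J+\frac{J^2}{12}
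\]
by the Wirtinger and Cauchy--Schwarz inequalities. At $t=0$, we obtain
\[
H\le\int_0^J\frac{ds}{8\,\pi^2+s/6}=\Phi\big(\nrm{F'}2^2\big)\quad\mbox{where}\quad\Phi(s):=6\,\log\Big(1+\frac s{12\,\pi^2}\Big)\,.
\]
If $d\ge2$, the entropy is bounded by the sum over $i$ of the integrated entropies in the variable $x_i$. Since $\Phi$ is concave, Jensen's inequality bounds this sum by $\sum_i\Phi\big(\nrm{\partial_iF}2^2\big)\le d\,\Phi\big(\nrm{\nabla F}2^2/d\big)$.
\end{proof}

\subsection{Consequences for the main results}

In this subsection we take Theorem~\ref{Thm1} for granted. Notice that $\gamma_d<1$, by Lemma~\ref{Lem:gamma} if $d\ge30$ and because $\gamma_3=0.555\ldots$

\medskip\noindent{\bf Proof of Theorem~\ref{Thm2}.} Let $\lambda\le\Sob$ and $q\le p$. By~\eqref{Main} and H\"older's inequality,
\[
\nrm{\nabla u}2^2+\lambda\,\nrm u2^2\ge\frac\lambda{\Sob}\,\big(\nrm{\nabla u}2^2+\Sob\,\nrm u2^2\big)\ge\lambda\,\nrm uq^2\,,
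\]
with equality only for the constants. Hence $\lambda_{\mathrm T}(q)\ge\Sob$.

Let $\lambda>\Sob$. Then $\mathcal Q_{p,\lambda}[u]>\Sob$ for all $u\not\equiv0$ by~\eqref{Main}, while $\mu(p,\lambda)\le\Sob$. This settles the case $q=p$. It also provides a smooth function $u$ with $\mathcal Q_{p,\lambda}[u]<\lambda$, and this inequality persists for $q$ close to $p$. Therefore $\lambda_{\mathrm T}(q)\to\Sob$ as $q\to p$.

Let $q<p$ be so close to $p$ that $\lambda_{\mathrm T}=\lambda_{\mathrm T}(q)$ satisfies $(q-2)\,\lambda_{\mathrm T}<4\,\pi^2$. Take $\lambda_n\downarrow\lambda_{\mathrm T}$ with $\mu(q,\lambda_n)<\lambda_n$, and positive optimal functions $u_n$ with $\nrm{u_n}q=1$. They are not constant. Since $q$ is subcritical, a subsequence converges in $C^2$ to an optimal function $u$ for $\mu(q,\lambda_{\mathrm T})=\lambda_{\mathrm T}$. A non-zero partial derivative of $u_n$ has zero average and solves the linearized equation, so that
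\[
4\,\pi^2\le(q-1)\,\mu(q,\lambda_n)\,\max u_n^{q-2}-\lambda_n\,.
\]
If $u\equiv1$, the right-hand side tends to $(q-2)\,\lambda_{\mathrm T}$, a contradiction. Hence $u$ is not constant and $\nrm u2<1$. The corner follows from $\mu(q,\lambda)\le\lambda_{\mathrm T}+(\lambda-\lambda_{\mathrm T})\,\nrm u2^2$.\hfill$\square$

\medskip\noindent{\bf Proof of Corollary~\ref{Cor}.} We extend $u$ by even reflections and apply Theorem~\ref{Thm2}, with parameter $4\,\lambda$, to $x\mapsto u(2\,x)$. This gives the lower bound and the equality cases. The upper bound is given by the constants and by functions which concentrate at a vertex.\hfill$\square$

\section{Moments, rigidity and concentration}\label{Sec:Moments}

Throughout this section, $d\ge30$. We argue by contradiction and assume that $u$ is a \emph{non-constant} positive optimal function for $\mu(p,\Sob)$, normalized as in Lemma~\ref{Lem:EL}. Let
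\[
w:=u^{2/(d-2)}\,,\quad M_j:=\int w^j\,dx\,,\quad K(t):=\log\frac{M_{d+t}}{M_d}\quad\mbox{and}\quad r:=\frac{M_{d+2}}{M_d}-1\,.
\]
Notice that $u^p=w^d$ and $u^2=w^{d-2}$. We use the two averages
\[
\av\varphi p:=\frac1{M_d}\int\varphi\,u^p\,dx\quad\mbox{and}\quad\av\varphi2:=\frac1{M_{d-2}}\int\varphi\,u^2\,dx\,,
\]
and we write $\Var(\varphi):=\av{\varphi^2}p-\av\varphi p^2$. With this notation,~\eqref{Second} is the Poincar\'e inequality
\begin{equation}\label{Poincare}
\ell\,\Var(\eta)\le\frac1{4\,\pi^2}\,\av{|\nabla\eta|^2}2\quad\mbox{with}\quad\ell:=\gamma_d\,\frac{M_d}{M_{d-2}}=\gamma_d\,e^{-K(-2)}\,.
\end{equation}

\subsection{Estimates of the moments}

Testing~\eqref{EL} with $w^{j-2}/u$, we find that
\begin{equation}\label{Identity}
(2\,j-2-d)\int w^{j-4}\,|\nabla w|^2\,dx=4\,\pi^2\,\gamma_d\,(M_j-M_{j-2})\quad\forall\,j\in\R\,.
\end{equation}
In particular, $\rho_j:=1-M_{j-2}/M_j$ belongs to $(0,1)$ if $2\,j>d+2$, and $r>0$. Since $j\mapsto\log M_j$ is convex, $\rho_j$ is non-decreasing in $j$. We also have $\rho_{d+2}=r/(1+r)$.

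\begin{lemma}\label{Lem:Moments}
We have
\begin{equation}\label{K}
K(2)\le2\,K'(0)+\frac2{d-2}\,\frac r{1+r}\quad\mbox{and}\quad K(-2)\le-\,2\,K'(0)+\frac2{d-7}\,.
\end{equation}
Moreover, for any smooth function $\varphi$,
\begin{equation}\label{Change}
\big|\av\varphi2-\av\varphi p\big|\le\tfrac12\,\sqrt{\Var(\varphi)}\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $t\in[-2,1]$ and $\delta(t):=K(2\,t)-2\,K(t)$. We apply~\eqref{Poincare} to $\eta=w^t$ and use~\eqref{Identity} with $j=d+2\,t$:
\[
M_{d+2t}-\frac{M_{d+t}^2}{M_d}\le\frac{t^2\,\rho_{d+2t}}{d+4\,t-2}\,M_{d+2t}\,.
\]
This is an upper bound on $1-e^{-\delta(t)}$. As $\rho_{d+2t}<1$, it implies that
\begin{equation}\label{delta}
\delta(t)\le e^{\delta(t)}-1\le\frac{t^2\,\rho_{d+2t}}{d+4\,t-2-t^2}\,.
\end{equation}
Hence $\delta(t)\le t^2\,\rho_{d+2}/(d-2)$ on $[0,1]$, and $\delta(t)\le t^2/(d-7)$ on $[-1,0]$. Since $K(0)=0$, we have the telescopic sums
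\[
K(\pm2)\mp2\,K'(0)=\sum_{i\ge0}2^i\,\delta\big(\pm2^{-i}\big)\,,
\]
and~\eqref{K} follows.

Let $g:=w^{-2}/\av{w^{-2}}p$, so that $\av\varphi2=\av{g\,\varphi}p$ and $\av gp=1$. By~\eqref{delta} with $t=-2$,
\[
\Var(g)=e^{\delta(-2)}-1\le\frac4{d-14}\le\frac14\,.
\]
The difference $\av\varphi2-\av\varphi p$ is the covariance of $g$ and $\varphi$, so that~\eqref{Change} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A rigidity range}

\begin{lemma}\label{Lem:Rigidity}
We have $r>3.9$ and $\ell>15/8$.
\end{lemma}
\begin{proof}
Let $F:=w^{d/2}/\sqrt{M_d}$. Using $M_d\le1$, and~\eqref{Identity} with $j=d+2$, we obtain
\[
\int F^2\,\log F^2\,dx=d\,K'(0)-\log M_d\ge d\,K'(0)\quad\mbox{and}\quad\nrm{\nabla F}2^2=\pi^2\,d\,a_d\,r\,.
\]
Lemma~\ref{Lem:LSI} then gives $2\,K'(0)\le12\,\log(1+a_d\,r/12)$. Since $K(2)=\log(1+r)$, we learn from~\eqref{K} that $h(r)\le0$, where
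\[
h(s):=\log(1+s)-12\,\log\Big(1+\frac{a_d\,s}{12}\Big)-\frac2{d-2}\,\frac s{1+s}\,.
\]
We claim that $h>0$ on $(0,3.9]$.

If $0<s\le2$, we use $s/(1+s)\le\log(1+s)$ and the concavity of the logarithm:
\[
h(s)\ge\tfrac{13}{14}\,\log(1+s)-a_d\,s\ge\big(\tfrac{13}{28}\,\log3-\gamma_\infty\big)\,s>0.07\,s\,.
\]
If $s\ge2$, then $a_d\,(1+s)>1+a_d\,s/12$ because $a_d\ge0.4$, and therefore $h'(s)<0$.

It remains to check that $h(3.9)>0$. The function
\[
\psi(\sigma):=12\,\log\Big(1+\frac{3.9\,\gamma_\infty}{12}\,e^{-\sigma}\Big)
\]
satisfies $\psi(0)<1.579$, and $\psi'<-1.428$ on $[0,0.04]$. By Lemma~\ref{Lem:gamma},
\[
12\,\log\Big(1+\frac{3.9\,a_d}{12}\Big)\le\psi\Big(\frac{1.2}d\Big)<1.579-\frac{1.71}d\,.
\]
On the other hand,
\[
\frac2{d-2}\,\frac{3.9}{4.9}<\frac{1.592}{d-2}<\frac{1.71}d\,.
\]
Since $\log4.9>1.589$, the claim is proved, and so $r>3.9$.

Adding the two inequalities in~\eqref{K}, we find that
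\[
-\,K(-2)\ge\log(1+r)-\frac2{d-2}\,\frac r{1+r}-\frac2{d-7}\,,
\]
and the right-hand side is increasing in $r$. With Lemma~\ref{Lem:gamma}, this gives
\[
\log\ell\ge\log(4.9\,\gamma_\infty)+\frac{0.693}d-\frac{1.592}{d-2}-\frac2{d-7}\,.
\]
The last expression is increasing in $d$. At $d=30$, it is larger than $0.7513+0.0231-0.0569-0.0870=0.6305$, while $\log(15/8)<0.6287$.
\end{proof}

\subsection{Concentration}

Up to a translation of $u$, we may assume that the numbers
\[
z_k:=\av{e^{2\pi\mathrm i\,x_k}}p\,,\quad k=1,\ldots,d\,,
\]
are real and non-negative. Let
\[
c_k:=1-\cos(2\,\pi\,x_k)\,,\quad Y:=\frac1d\sum_{k=1}^dc_k\,,\quad Z:=\frac1d\sum_{k=1}^dc_k^2\quad\mbox{and}\quad A:=\av Z2\,.
\]

\begin{lemma}\label{Lem:Concentration}
We have $A<0.39$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:Rigidity}, Inequality~\eqref{Poincare} holds with $\ell$ replaced by $15/8$. We use it three times.

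\smallskip\noindent\emph{Step 1: the center of mass.} Adding the inequalities for $\eta=\cos(2\,\pi\,x_k)$ and $\eta=\sin(2\,\pi\,x_k)$, we get $\frac{15}8\,(1-z_k^2)\le1$. Hence
\[
0\le\av{c_k}p=1-z_k\le1-\sqrt{7/15}<y:=0.317\,.
\]

\smallskip\noindent\emph{Step 2: the second moments.} We take $\eta=c_k$, for which $|\nabla c_k|^2=4\,\pi^2\,(2\,c_k-c_k^2)$, and average over $k$. With Step~1, we obtain
\begin{equation}\label{Step2}
\tfrac{15}8\,\av Zp+A\le\tfrac{15}8\,y^2+2\,\av Y2\,.
\end{equation}

\smallskip\noindent\emph{Step 3: comparison of the two averages.} The gradients of the functions $c_k$ are orthogonal and bounded by $2\,\pi$. Hence $|\nabla Y|^2\le4\,\pi^2/d$ and $|\nabla Z|^2\le16\,\pi^2\,Z/d$. Since $\frac{15}8\,d\ge(15/2)^2$, we deduce from~\eqref{Poincare} that
\[
\sqrt{\Var(Y)}\le\tfrac2{15}\quad\mbox{and}\quad\sqrt{\Var(Z)}\le\tfrac4{15}\,\sqrt A\,.
\]
By~\eqref{Change}, it follows that
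\[
\av Y2\le y+\tfrac1{15}\quad\mbox{and}\quad\av Zp\ge A-\tfrac2{15}\,\sqrt A\,.
\]
We insert these two estimates in~\eqref{Step2}:
\[
\tfrac{23}8\,A-\tfrac14\,\sqrt A\le\tfrac{15}8\,y^2+2\,y+\tfrac2{15}<0.956\,.
\]
If $A\ge0.39$, the left-hand side is larger than $0.965$, which is impossible.
\end{proof}

\subsection{Consequences for the main results}

\noindent{\bf Proof of Theorem~\ref{Thm1}, part 1/2: the case $d\ge30$.} We apply Lemma~\ref{Lem:IMS} with
\[
\vartheta(x):=\pi\,x-\tfrac12\,\sin(2\,\pi\,x)\,,
\]
for which $\sum_k\vartheta'(x_k)^2=\pi^2\,d\,Z$. Since $\mathcal Q_{p,\Sob}[u]\le\Sob$, we obtain
\[
\nrm{\nabla u}2^2+\Sob\,\nrm u2^2\le\Sob\,\nrm up^2\le\nrm{\nabla u}2^2+\pi^2\,d\,A\,\nrm u2^2\,.
\]
As a consequence,
\[
A\ge\frac{\Sob}{\pi^2\,d}=\frac{d-2}d\,\gamma_d\ge\frac{14}{15}\,\gamma_\infty>0.4\,,
\]
which contradicts Lemma~\ref{Lem:Concentration}. Hence every optimal function for $\mu(p,\Sob)$ is constant, and $\mu(p,\Sob)=\Sob$.\hfill$\square$

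\section{The three-dimensional case}\label{Sec:3}

Let $\mathcal I$ be the isoperimetric profile of $\T^3$, and let $\mathcal J$ be the profile of the round three-dimensional sphere of unit volume. Both are symmetric with respect to $v=1/2$. We rely on three known facts.
\begin{enumerate}
\item[(i)] Balls are isoperimetric in $\T^3$ for volumes $v\le0.12$, so that $\mathcal I(v)^{3/2}=6\,\sqrt\pi\,v$ in that range~\cite{Milman}.
\item[(ii)] Slabs are isoperimetric for $v=1/2$, so that $\mathcal I(1/2)=2$~\cite{Hadwiger}.
\item[(iii)] The function $\mathcal I^{3/2}$ is concave, because the Ricci curvature is non-negative~\cite{Bayle}.
\end{enumerate}

\begin{lemma}\label{Lem:Profiles}
For any $v\in(0,1)$, we have $\mathcal I(v)>\mathcal J(v)$.
\end{lemma}
\begin{proof}
A spherical cap of angular radius $\zeta$ has volume $v=(\zeta-\sin\zeta\,\cos\zeta)/\pi$, and
\[
\mathcal J(v)^{3/2}=\frac4{\sqrt\pi}\,\sin^3\zeta\,,\quad\frac d{dv}\,\mathcal J(v)^{3/2}=6\,\sqrt\pi\,\cos\zeta\,.
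\]
With (i), this proves the result if $v\le0.12$. On $[0.12,0.5]$, we deduce from (i)--(iii) that
\[
\mathcal I(v)^{3/2}\ge0.78+4.08\,v\,.
\]
The concave function $v\mapsto\mathcal J(v)^{3/2}-4.08\,v$ is maximal at $\cos\zeta=4.08/(6\,\sqrt\pi)$, that is, at $\zeta=1.1770\ldots$ Its value there is $0.708\ldots<0.78$. We conclude by symmetry.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm1}, part 2/2: the case $d=3$.} Let $u>0$ be a non-constant optimal function for $\mu(6,\mathsf S_3)$. Let $u^*$ be its symmetric decreasing rearrangement on the round sphere of unit volume. The two functions have the same Lebesgue norms, and $u^*$ is Lipschitz and non-constant. The P\'olya--Szeg\H o argument~\cite{BM} and Lemma~\ref{Lem:Profiles} give
\[
\nrm{\nabla u}2^2\ge\int\frac{\mathcal I(v)^2}{\mathcal J(v)^2}\,|\nabla u^*|^2>\nrm{\nabla u^*}2^2\,.
\]
Here the integral is taken on the sphere, and $v$ is the volume of the cap whose boundary passes through the current point. Since the inequality is totally optimal on the sphere~\cite{Aubin2}, we have
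\[
\nrm{\nabla u}2^2+\mathsf S_3\,\nrm u2^2>\nrm{\nabla u^*}2^2+\mathsf S_3\,\nrm{u^*}2^2\ge\mathsf S_3\,\nrm u6^2\,.
\]
This contradicts $\mu(6,\mathsf S_3)\le\mathsf S_3$.\hfill$\square$

\section{Some numerical values and open cases}\label{Sec:Num}

The table below shows the Euclidean constant, the ratio $\gamma_d$ of $\Sob$ to the threshold of linear instability, the classical upper bound on $B(\T^d)$, and the value given by Theorem~\ref{Thm1}.
\[
\begin{array}{c|ccccc}
d&3&4&10&30&+\infty\\\hline
\Sob&5.478&10.26&36.67&122.4&\\
\gamma_d&0.555&0.520&0.464&0.443&0.433\\
d/((d-2)\,\gamma_d)&5.41&3.85&2.69&2.42&2.31\\
B(\T^d)&1&\mbox{open}&\mbox{open}&1&1
\end{array}
\]

We expect Theorem~\ref{Thm1} to hold for $4\le d\le29$ as well, but we have no proof. The threshold $30$ is dictated by the numerical margins in Section~\ref{Sec:Moments}. Lowering it substantially requires a new argument, because the comparison of the two averages in Lemma~\ref{Lem:Moments} degenerates as $d$ decreases to $14$. By the argument of Section~\ref{Sec:3}, it would be enough to extend Lemma~\ref{Lem:Profiles} to the missing dimensions.

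Finally, the shape of the torus matters. On a rectangular torus of unit volume whose longest side is $L$, the constants are linearly unstable at $\lambda=\Sob$ as soon as $\gamma_d\,L^2>1$. Inequality~\eqref{Main} then fails. Deciding exactly which flat tori satisfy it is another open question.

\end{document}
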